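\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{mathtools,amssymb,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title[Conservation laws for nearly parallel $\G_2$-structures]
{Conservation Laws for Nearly Parallel
  \texorpdfstring{$\G_{2}$}{G2}-Structures with Torus Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

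\begin{document}

\begin{abstract}
  Russo and Swann construct nearly parallel $\G_2$-structures with three-torus
  symmetry by evolving two triples of closed two-forms on a three-manifold.
  We give a short proof of this construction.
  With the two triples as the only unknowns, the flow is a system of Maxwell
  type, and its consistency follows by differentiating one determinant
  identity.
  The theorem was stated for smooth initial data, and in that generality it is
  false.
  We prove that its conclusion, including uniqueness among smooth solutions,
  holds exactly when the data are real-analytic.
\end{abstract}

\subjclass{Primary 53C25; Secondary 53C29, 53D20, 35A10}

\maketitle

\section*{Introduction}

A three-form $\varphi$ on a seven-manifold is a $\G_2$-structure if, in a
suitable basis of each tangent space, its coefficients are the structure
constants of the octonionic cross product \cite{bryant}.
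Such a form determines a metric $g$ and a Hodge operator $\star$.
We call it nearly parallel when $d\varphi=4\,{\star\varphi}$, and in this case
$g$ is Einstein \cite{fkms}.

When a three-torus preserves a nearly parallel $\varphi$, evaluating $\varphi$
on the generators gives a multi-moment map $\nu$ \cite{madsen-swann}.
Russo and Swann \cite{rs} showed that the quotient $Q$ of a regular level set
$\nu^{-1}(s)$, $s\neq0$, carries a coframe $\alpha$ and a positive-definite
symmetric matrix $H$, which determine two triples of closed two-forms $\tau$
and $\sigma=H\tau$.
Their main result \cite[Theorem~3.2]{rs} rebuilds $\varphi$ from these data by
means of five flow equations in $s$.
The central point is that $H$ must stay symmetric.
For this they solve explicitly for the $s$-derivatives $\alpha'$ and $H'$, in
terms of several auxiliary matrices, and compute the skew part of~$H'$.

The proof given here never solves for $\alpha'$.
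We take $\sigma$ and $F=\tau/s$ as the unknowns and let $H$ be arbitrary.
The flow becomes
\begin{equation*}
  \sigma'=-d_3B,\qquad F'=-d_3A,
\end{equation*}
where $A$ and $B$ are essentially the partial derivatives of the volume form
$v=\frac12(\det\sigma-s^5\det F)^{1/2}$.
Differentiating $v$ along $Q$ shows that a fixed multiple of the skew part of
$H$, the momentum, is independent of $s$.
Differentiating $v$ in $s$ gives the one remaining component of
$d\varphi=4\,{\star\varphi}$.

The statement itself needs a correction.
In \cite{rs} the initial data are only assumed smooth, and existence is deduced
from a Lipschitz condition on a system for $\alpha$, $H$ and their first
derivatives along $Q$.
That system does not close up, since its right-hand side contains second
derivatives.
In fact Example~\ref{ex:smooth} gives smooth data on a compact $Q$ with no
solution, so the theorem cannot be proved as literally stated.
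Theorem~\ref{thm:main} shows that a solution exists if and only if the data are
real-analytic, and thus establishes the conclusion of \cite{rs} in every case
where it is true.
All references to \cite{rs} are to the arXiv version; the journal version has
not been consulted.

Several ingredients have precedents.
Propagating an algebraic constraint as the conserved momentum of a
diffeomorphism-invariant volume is Hitchin's idea, from his evolution of
half-flat structures \cite{hitchin}.
Stock \cite{stock} carried it over to hypersurfaces of nearly parallel
$\G_2$-manifolds, and Cort\'es, Leistner, Sch\"afer and Schulte-Hengesbach
\cite{clss} gave proofs that do not need compactness.
Our two conservation laws are formally those of momentum and energy in
non-linear electrodynamics \cite{born-infeld}.
The connection $\xi$ and the pointwise formulae
\eqref{eq:phi}--\eqref{eq:star-phi} occur, in other notation, in the work of
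Yao and Zhou on closed $\G_2$-structures \cite[Section~2.1]{yao-zhou}.
Obstructing smooth data by the analyticity of Einstein metrics follows Bryant
\cite{bryant-nonembedding} and Ammann, Moroianu and Moroianu \cite{amm}.
We use no result of these papers, nor of \cite{rs}.
The existence proof quotes only the Cauchy--Kovalevskaya theorem; uniqueness
and the necessity of analyticity also quote standard elliptic regularity.

Section~\ref{sec:symmetry} obtains the normal form of $\varphi$ from the
$\SU(3)$-structure on the level sets of $\nu$, and Section~\ref{sec:reduction}
expresses the nearly parallel condition on the orbit space.
The conservation laws and the theorem are proved in Section~\ref{sec:inverse}.
Section~\ref{sec:examples} contains the counterexample.

\section{Torus symmetry and adapted coframes}
\label{sec:symmetry}

Triples of forms are column vectors, and $(ijk)$ always denotes a cyclic
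permutation of $(123)$.
We write $\gamma_{jk}=\gamma_j\wedge\gamma_k$,
$\gamma\cdot\eta=\sum_i\gamma_i\wedge\eta_i$, and $\hat\gamma$ for the triple
with $\hat\gamma_i=\gamma_{jk}$.
For triples $\gamma,\eta$ of one-forms, a scalar $\lambda$ and a vector $X$, we
have
\begin{equation}
  \label{eq:rules}
  \begin{gathered}
    (\gamma+\lambda\eta)_{123}
    =\gamma_{123}+\lambda\,\hat\gamma\cdot\eta
    +\lambda^2\gamma\cdot\hat\eta+\lambda^3\eta_{123},\\
    (\gamma\cdot\eta)^2=-2\,\hat\gamma\cdot\hat\eta,\qquad
    \gamma\cdot(X\hook\hat\gamma)=-2\,X\hook\gamma_{123}.
  \end{gathered}
\end{equation}

Our model $\G_2$-structure is
$\varphi=e^{123}-e^1(e^{45}+e^{67})-e^2(e^{46}+e^{75})-e^3(e^{47}+e^{56})$,
with $e^1,\dots,e^7$ orthonormal and positively oriented.
Put $n=e^1$ and $z=(-e^2+\ii e^3,\,e^4+\ii e^5,\,e^6+\ii e^7)^T$. Then
\begin{equation}
  \label{eq:su3}
  \varphi=\re\Omega-n\wedge\omega,\qquad
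  {\star\varphi}=\tfrac12\omega^2+n\wedge\im\Omega,
\end{equation}
where $\omega=\frac{\ii}{2}z\cdot\bar z$ and $\Omega=z_{123}$ form an
$\SU(3)$-structure on $\ker n$.
As $\G_2$ is transitive on the unit sphere \cite{bryant}, every unit covector
$n$ gives such a decomposition.

Suppose that $(d\nu,\theta,\alpha)$ is a coframe on a seven-manifold, with
$\nu$ a function and $\theta,\alpha$ triples of one-forms.
Let $H$ be a positive-definite symmetric matrix of functions, write $h=\det H$
and $\beta=H\alpha$, and assume $\rho\coloneqq h-\nu^2>0$.
Set $c=\nu+\ii\sqrt\rho$ and $\zeta=\theta+\ii\alpha/\sqrt\rho$, and define
\begin{equation}
  \label{eq:ansatz}
  n=\frac{d\nu}{4\sqrt\rho},\qquad
  \omega=\frac{\ii}{2}\,\zeta\cdot H\bar\zeta
  =\frac{\theta\cdot\beta}{\sqrt\rho},\qquad
  \Omega=c\,\zeta_{123}.
\end{equation}
Since $\lvert c\rvert^2=h$, we may take for $z$ a unit complex multiple of
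$H^{1/2}\zeta$.
So \eqref{eq:su3} defines a $\G_2$-structure and gives its Hodge dual.
Written out, this is the ansatz of \cite[(2.1)--(2.4)]{rs}:
\begin{equation}
  \label{eq:normal-form}
  \begin{split}
    \varphi&=\nu\,\theta_{123}-\hat\theta\cdot\alpha
    -\frac{\nu}{\rho}\,\theta\cdot\hat\alpha+\frac1\rho\,\alpha_{123}
    -\frac1{4\rho}\,d\nu\wedge(\theta\cdot\beta),\\
    g&=\frac{d\nu^2}{16\rho}+\theta^TH\theta+\frac1\rho\,\alpha^TH\alpha.
  \end{split}
\end{equation}
If $U_1,U_2,U_3$ are the vector fields dual to $\theta$ in the coframe, then
\begin{equation}
  \label{eq:data}
  \begin{gathered}
    \nu=\varphi(U_1,U_2,U_3),\qquad H_{ab}=g(U_a,U_b),\\
    H\theta=U^\flat,\qquad
    \alpha_i=\nu\theta_i-\varphi(U_j,U_k,{}\cdot{}).
  \end{gathered}
\end{equation}

\begin{lemma}
  \label{lem:normal-form}
  Let $\varphi$ be nearly parallel and invariant under a $T^3$-action with
  generators $U_1,U_2,U_3$, and put $\nu=\varphi(U_1,U_2,U_3)$.
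  Where $d\nu\ne0$, the form $\varphi$ is given by \eqref{eq:normal-form} for
  the invariant data \eqref{eq:data}, and $U$ is dual to $\theta$ in the
  coframe $(d\nu,\theta,\alpha)$.
\end{lemma}

\begin{proof}
  Apply \eqref{eq:su3} with $n=d\nu/\lvert d\nu\rvert$, noting that
  $n(U_i)=0$.
  Cartan's formula gives $d\nu=-4\,{\star\varphi}(U_1,U_2,U_3,{}\cdot{})$, that
  is,
  \begin{equation*}
    \lvert d\nu\rvert\,n=4\im\Omega(U_1,U_2,U_3)\,n
    -4\sum_{(ijk)}\omega(U_j,U_k)\,U_i\hook\omega.
  \end{equation*}
  The $n$-component shows that
  $c\coloneqq\Omega(U_1,U_2,U_3)=\nu+\ii\lvert d\nu\rvert/4$.
  This is non-zero, so the $U_i$ are a complex basis of $\ker n$, and the other
  components give $\omega(U_j,U_k)=0$.
  Thus the Hermitian metric has the real matrix $H$ in this basis.
  For the dual basis $\zeta$ of $(1,0)$-forms we get
  $\omega=\frac{\ii}{2}\zeta\cdot H\bar\zeta$ and $\Omega=c\,\zeta_{123}$, with
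  $\lvert c\rvert^2=h$.
  The last equation says $\lvert d\nu\rvert=4\sqrt\rho$.
  Hence \eqref{eq:ansatz} holds with $\theta=\re\zeta$ and
  $\alpha=\sqrt\rho\,\im\zeta$.
\end{proof}

\section{Reduction to the orbit space}
\label{sec:reduction}

Fix a principal $T^3$-bundle $E\to Q$ over a three-manifold and a number
$s_0\ne0$.
An open invariant neighbourhood $M$ of $\{s_0\}\times E$ in
$(\bR\setminus\{0\})\times E$ is \emph{$\bR$-connected} if it meets each line
$\bR\times\{p\}$ in an interval.
We write $s$ for the first coordinate, a prime for $\partial_s$, and $d_6$,
$d_3$ for the exterior derivatives along $E$ and $Q$.
Pull-backs are omitted.

A \emph{family} on $M$ consists of a coframe $\alpha$ and a positive-definite
symmetric matrix $H$ on $Q$, with $h>s^2$, and a connection form $\theta$ on
$E$, all depending smoothly on $s$ and defined over $M$.
With $\nu=s$, a family gives an invariant $\G_2$-structure
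\eqref{eq:normal-form} for which $\partial_s$ is normal to the level sets.

Conversely, take an invariant nearly parallel structure on a seven-manifold
that contains $E$ as an invariant hypersurface, along which $\nu=s_0$ and
$d\nu\ne0$.
We say that it \emph{induces} the restrictions to $E$ of the data
\eqref{eq:data}.
The invariant vector field $\nabla\nu/\lvert\nabla\nu\rvert^2$ is annihilated
by $\theta$ and $\alpha$.
Its flow identifies a neighbourhood of $E$ with an $\bR$-connected $M$, on
which $\nu=s$ and, by Lemma~\ref{lem:normal-form}, the structure comes from a
family.

Given a family, define
\begin{equation}
  \label{eq:defs}
  \begin{gathered}
    \sigma=\frac{4h}{\rho}\hat\alpha,\qquad
    \tau=\frac4\rho\hat\beta,\qquad
    v=\frac{4h}{\rho}\alpha_{123}=\frac4\rho\beta_{123},\\
    F=\frac{\tau}{s},\qquad
    A=\frac{h}{s^2\rho}\alpha,\qquad
    B=\frac{s}{\rho}\beta.
  \end{gathered}
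\end{equation}
These definitions make sense even if $H$ is not symmetric, and they give
$\sigma=H^T\tau$ and $\alpha\cdot\sigma=\beta\cdot\tau=3v$.
We also put
\begin{equation*}
  \xi=\theta-\frac{\alpha}{s},\qquad
  \Sigma=\sigma-ds\wedge B,\qquad
  \Theta=ds\wedge A-F.
\end{equation*}

The connection form $\xi$ is better suited to $\varphi$ than $\theta$ is.
We have $\zeta=\xi+\lambda\alpha$ with $\lambda=\ii\bar c/(s\sqrt\rho)$, and
$\alpha\cdot\beta=0$ by the symmetry of $H$.
So \eqref{eq:rules} and $c\bar c=h$ turn \eqref{eq:ansatz} into
\begin{equation*}
  \omega=\frac{\sqrt\rho}{s}\,\xi\cdot B,\qquad
  \Omega=c\,\xi_{123}+\ii s\sqrt\rho\;\hat\xi\cdot A
  -\frac{\bar c}{4s^2}\,\xi\cdot\sigma
  -\frac{\ii\bar c^2}{4s^3\sqrt\rho}\,v,
\end{equation*}
and $\omega^2=-\frac s2\,\hat\xi\cdot F$.
As $-\ii\bar c^2=-2s\sqrt\rho+\ii(\rho-s^2)$, equations \eqref{eq:su3} read
\begin{align}
  \label{eq:phi}
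  \varphi&=s\,\xi_{123}-\frac1{4s}\,\xi\cdot\Sigma-\frac{v}{2s^2},\\
  \label{eq:star-phi}
  4\,{\star\varphi}&=s\,\hat\xi\cdot\Theta
  +ds\wedge\Bigl(\xi_{123}+\frac1{4s^2}\,\xi\cdot\Sigma
  +\frac{\rho-s^2}{4s^3\rho}\,v\Bigr).
\end{align}
Differentiating \eqref{eq:phi} and subtracting, we find
\begin{multline*}
  d\varphi-4\,{\star\varphi}
  =s\,\hat\xi\cdot(d\xi-\Theta)+\frac1{4s}\,\xi\cdot d\Sigma\\
  -\frac1{4s}\,d\xi\cdot\Sigma
  -\frac1{2s^2}\,ds\wedge\Bigl(v'-\frac{3\rho+s^2}{2s\rho}\,v\Bigr).
\end{multline*}
The forms $d\xi$, $\Theta$, $\Sigma$ and $v$ live on $M/T^3$, so the left-hand
side is zero exactly when the terms of degrees two, one and zero in $\xi$
vanish separately.
In degree zero we may then replace $d\xi\cdot\Sigma$ by
\begin{equation*}
  \Theta\cdot\Sigma=ds\wedge(A\cdot\sigma+B\cdot F)
  =\frac{3\rho+6s^2}{s^2\rho}\,ds\wedge v.
\end{equation*}
This proves the following criterion.

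\begin{proposition}
  \label{prop:criterion}
  The $\G_2$-structure of a family is nearly parallel if and only if
  \begin{equation*}
    d\xi=\Theta,\qquad d\Sigma=0,\qquad v'+\frac{5s}{2\rho}\,v=0.
  \end{equation*}
\end{proposition}

\section{Inverse construction}
\label{sec:inverse}

The \emph{flow equations} of \cite[(3.1)--(3.5)]{rs} for a family are
\begin{subequations}
  \label{eq:flow}
  \begin{align}
    \label{eq:flow-theta}
    \theta'&=\frac1s\alpha'+\frac1\rho\alpha,\\
    \label{eq:flow-h}
    h'\alpha_{123}&=\frac{\rho}{4s}\,\beta\cdot d_3\alpha
                    -\frac{3h}{s}\alpha_{123},\\
    \label{eq:flow-sigma}
    \sigma'&=-s\,d_3(\beta/\rho),\\
    \label{eq:flow-tau}
    \tau'&=\frac1s\tau-\frac1s\,d_3(h\alpha/\rho),\\
    \label{eq:flow-H}
    H'\tau&=-\frac1s\sigma+\frac1sH\,d_3\alpha-\frac s\rho\,d_3H\wedge\alpha.
  \end{align}
\end{subequations}
Two of these are redundant.
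Inserting \eqref{eq:flow-sigma}, \eqref{eq:flow-tau} and $h/\rho=1+s^2/\rho$
into $H'\tau=\sigma'-H\tau'$ gives \eqref{eq:flow-H}.
Pairing \eqref{eq:flow-H} with $\alpha$ gives \eqref{eq:flow-h}, because
$\alpha\cdot H'\tau=\Tr(H'H^{-1})v=h'v/h$ and, by symmetry,
$\alpha\cdot(d_3H\wedge\alpha)=0$.
Of the other three, \eqref{eq:flow-theta} says $\xi'=A$, while
\eqref{eq:flow-sigma} and \eqref{eq:flow-tau} say
\begin{equation}
  \label{eq:maxwell}
  \sigma'=-d_3B,\qquad F'=-d_3A.
\end{equation}

We study \eqref{eq:maxwell} \emph{without assuming that $H$ is symmetric}.
Orient $Q$ by $\alpha_{123}$ and work in an oriented chart.
Regard a triple of one-forms or of two-forms as the matrix whose rows are its
coefficients in the basis $dx$ or $\widehat{dx}$, and a three-form as a
function.
Then $\gamma_{123}=\det\gamma$, $\hat\gamma=(\det\gamma)\gamma^{-T}$ and
$\gamma\cdot\eta=\Tr(\gamma^T\eta)$, where $\gamma$ consists of one-forms and
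$\eta$ of two-forms.

\begin{lemma}
  \label{lem:det}
  For $s\ne0$, the map $(\alpha,H)\mapsto(\sigma,F)$ is a bijection from the
  pairs of matrices with $\det\alpha>0$ and $\det H>s^2$ to those with
  $\det\sigma>s^5\det F>0$.
  Its inverse is analytic in $(s,\sigma,F)$.
  If $D$ is $\partial_s$ or a coordinate derivative on $Q$, then any smooth
  $s$-dependent pair satisfies
  \begin{equation}
    \label{eq:variation}
    Dv+\frac{5s}{2\rho}\,v\,Ds
    =\frac{s^2}{2}\,(A\cdot D\sigma-B\cdot DF).
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{eq:defs} we have $\sigma=v\alpha^{-T}$ and $\tau=v\beta^{-T}$, so
  $\det\sigma=4hv^2/\rho$ and $\det\tau=4v^2/\rho$.
  Therefore
  \begin{equation}
    \label{eq:det}
    4v^2=\det\sigma-s^5\det F,
  \end{equation}
  and we recover in turn $v>0$, $\alpha=v\sigma^{-T}$, $\beta=v\tau^{-T}$ and
  $H=\beta\alpha^{-1}$.
  For any pair with $\det\sigma>s^5\det F>0$, these formulae give
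  $h=\det\sigma/\det\tau$ and $\rho=4v^2/\det\tau$, whence
  $(4h/\rho)\det\alpha=v$.
  So they do define an inverse.

  Jacobi's formula gives $D\det\sigma=4s^2v\,A\cdot D\sigma$ and
  $s^5D\det F=4s^2v\,B\cdot DF$.
  Since $s^4\det F=4sv^2/\rho$, differentiating \eqref{eq:det} and dividing by
  $8v$ yields \eqref{eq:variation}.
\end{proof}

\begin{lemma}
  \label{lem:conservation}
  Let $(\alpha,H)$ be a smooth solution of \eqref{eq:maxwell} on an
  $\bR$-connected neighbourhood.
  Suppose that at $s=s_0$ the forms $\sigma$ and $F$ are closed and $H$ is
  symmetric.
  Then the same holds for all $s$, and $v'+(5s/2\rho)v=0$.
\end{lemma}

\begin{proof}
  Closedness is preserved because $\sigma'$ and $F'$ are exact.
  For a coordinate vector field $X$ on $Q$, consider the momentum
  \begin{equation*}
    m_X=(X\hook\sigma)\cdot F
    =\frac{4}{s\rho}\sum_{(ijk)}(H_{ji}-H_{ij})\,\beta_k(X)\,v.
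  \end{equation*}
  The second expression comes from $\sigma=H^T\tau$ and the fact that
  $(X\hook\tau_a)\wedge\tau_b$ is skew in $a,b$, with
  $(X\hook\tau_i)\wedge\tau_j=-(4/\rho)\beta_k(X)v$.
  Thus $H$ is symmetric exactly when all the $m_X$ vanish.

  Four-forms on $Q$ are zero, so
  $(X\hook\sigma')\cdot F=-\sigma'\cdot(X\hook F)$.
  Using \eqref{eq:maxwell}, and then Cartan's formula for the closed forms
  $\sigma$ and $F$, we get
  \begin{align*}
    m_X'&=d_3B\cdot(X\hook F)-d_3A\cdot(X\hook\sigma)\\
        &=d_3\bigl(B\cdot(X\hook F)-A\cdot(X\hook\sigma)\bigr)
          -\bigl(A\cdot\cL_X\sigma-B\cdot\cL_XF\bigr).
  \end{align*}
  By \eqref{eq:rules}, the first bracket is
  $\bigl(-\frac2\rho+\frac{2h}{s^2\rho}\bigr)X\hook v=2s^{-2}X\hook v$.
  By \eqref{eq:variation} with $D=X$, the second is
  $2s^{-2}\cL_Xv=2s^{-2}d_3(X\hook v)$.
  Hence $m_X'=0$, and $H$ stays symmetric.

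  It follows that $A\cdot B$, a multiple of $\alpha\cdot H\alpha$, is zero.
  Now \eqref{eq:variation} with $D=\partial_s$ gives
  \begin{equation*}
    v'+\frac{5s}{2\rho}\,v
    =\frac{s^2}{2}\,(B\cdot d_3A-A\cdot d_3B)
    =\frac{s^2}{2}\,d_3(A\cdot B)=0.\qedhere
  \end{equation*}
\end{proof}

Call the data $(\alpha,H)$ on $Q$ \emph{analytic} if they are real-analytic in
some real-analytic atlas compatible with the smooth structure.

\begin{theorem}
  \label{thm:main}
  Let $Q$ be a smooth three-manifold with a coframe $\alpha$ and a Riemannian
  metric $\alpha^TH\alpha$, and let $0<s_0^2<h$.
  Suppose that the forms $\sigma$ and $\tau$ of \eqref{eq:defs}, for $s=s_0$,
  are closed, and that $[\tau/s_0]$ is integral.
  Let $E\to Q$ be a principal $T^3$-bundle with a connection form $\theta$ such
  that $d_6\theta=(d_3\alpha-\tau)/s_0$.
  \begin{enumerate}
  \item\label{it:existence} If $(\alpha,H)$ is analytic, then the flow
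    equations \eqref{eq:flow} have a solution with initial value
    $(\alpha,H,\theta)$ on some $\bR$-connected neighbourhood $M$ of
    $\{s_0\}\times E$.
  \item\label{it:np} Through \eqref{eq:normal-form} with $\nu=s$, each smooth
    solution with this initial value defines an invariant nearly parallel
    $\G_2$-structure inducing $(\alpha,H,\theta)$.
    Near $E$, every invariant nearly parallel $\G_2$-structure inducing these
    data arises in this way, up to an equivariant diffeomorphism that is the
    identity on $E$.
  \item\label{it:unique} Two smooth solutions with this initial value, on
    $\bR$-connected neighbourhoods, agree wherever both are defined.
    So the $\G_2$-structure in \textup{(\ref{it:np})} is unique.
  \item\label{it:necessary} If $(\alpha,H)$ is not analytic, then there is no
    smooth solution, and no invariant nearly parallel $\G_2$-structure induces
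    the data.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (\ref{it:existence})
  By Lemma~\ref{lem:det}, in an analytic chart \eqref{eq:maxwell} has the form
  $u'=G(s,x,u,\partial u/\partial x)$, with $u=(\sigma,F)$ and $G$ analytic.
  For analytic initial values, such a system has exactly one germ of analytic
  solution at each point $(s_0,x)$, by the Cauchy--Kovalevskaya theorem
  \cite[Section~1.D]{folland}.
  Choose representatives on sets $I\times V$, with $I$ an interval about $s_0$.
  The system is independent of the chart, so by uniqueness and analytic
  continuation in $s$ they agree on overlaps.
  This gives a solution over an $\bR$-connected $M$.
  By Lemma~\ref{lem:conservation} the matrix $H$ stays symmetric, and it stays
  positive definite since $h>0$.
  Integrating $\xi'=A$ from $\xi(s_0)=\theta-\alpha/s_0$ completes
  $(\alpha,H)$ to a family that satisfies \eqref{eq:flow}.

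  (\ref{it:np})
  For a smooth solution, $d_6\xi+F$ vanishes at $s_0$ by hypothesis, and its
  $s$-derivative is $d_3A+F'=0$.
  Together with $\xi'=A$, this says $d\xi=\Theta$.
  Next, $d\Sigma=d_3\sigma+ds\wedge(\sigma'+d_3B)$ vanishes by
  Lemma~\ref{lem:conservation} and \eqref{eq:maxwell}.
  The same lemma supplies the third condition of
  Proposition~\ref{prop:criterion}, so $\varphi$ is nearly parallel.
  It induces the given data by \eqref{eq:data}.

  Conversely, we saw in Section~\ref{sec:reduction} that any such structure
  comes from a family near $E$.
  By Proposition~\ref{prop:criterion} this family has $d\xi=\Theta$ and
  $d\Sigma=0$, and hence $d\Theta=0$.
  The $ds$-components of these three equations are $\xi'=A$ and
  \eqref{eq:maxwell}, which imply \eqref{eq:flow}.

  (\ref{it:unique}) and (\ref{it:necessary})
  We show that every smooth solution is analytic in coordinates that depend
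  only on the initial data.
  By (\ref{it:np}) the metric $g$ is Einstein.
  An Einstein metric in dimension at least three is analytic in harmonic
  coordinates, and these form an analytic atlas
  \cite[Theorem~5.2]{deturck-kazdan}.
  Solutions of linear elliptic systems with analytic coefficients are analytic
  \cite{morrey-nirenberg}.
  This applies to $\varphi$, as $\Delta\varphi=16\varphi$, and to the Killing
  fields $U_i$, as $\nabla^*\nabla U_i=\operatorname{Ric}(U_i)$.
  By \eqref{eq:data}, the tensors $s,H,\theta,\alpha$ are therefore analytic in
  this atlas of $M$, and so is the frame $(\partial_s,U,\tilde Y)$ dual to
  $(ds,\theta,\alpha)$.

  Let $Y$ be the frame on $Q$ dual to $\alpha(s_0)$.
  Around $q\in Q$ use the chart $\psi_q(x)=\exp(\sum_ix^iY_i)(q)$, where $\exp$
  denotes the time-one flow.
  For $p\in E$ over $q$, the map
  \begin{equation*}
    (s,x)\longmapsto
    \exp\bigl((s-s_0)\partial_s\bigr)
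    \exp\Bigl(\sum\nolimits_ix^i\tilde Y_i\Bigr)(s_0,p)
  \end{equation*}
  is analytic and lifts $(s,x)\mapsto(s,\psi_q(x))$.
  Pulling back, we see that $\alpha$ and $H$ are analytic in $(s,x)$.

  The uniqueness part of the Cauchy--Kovalevskaya theorem and analytic
  continuation in $s$ now show that two smooth solutions have the same
  $(\alpha,H)$ over each $q$.
  They have the same $\theta$, because $\xi'=A$.
  This proves (\ref{it:unique}).
  Finally, the frame $Y$ is analytic in every chart $\psi_q$, and the
  transition maps intertwine its flows, so they are analytic too.
  Thus the initial data of a smooth solution are analytic, which with
  (\ref{it:np}) proves (\ref{it:necessary}).
\end{proof}

\begin{remark}
  The diffeomorphism in (\ref{it:np}) cannot be avoided, since one may pull
  $\varphi$ back by any equivariant diffeomorphism that fixes $E$.
  Among structures on $M$ with $\nu=s$ and $\partial_s$ normal to the level
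  sets, uniqueness holds literally and on all of $M$.
  The choice of connection has no effect on \eqref{eq:maxwell}: adding a closed
  $\bR^3$-valued one-form on $Q$ to $\theta(s_0)$ adds the same form to every
  $\theta(s)$, and locally this is a gauge transformation.
\end{remark}

\section{Examples and consequences}
\label{sec:examples}

The hypotheses of Theorem~\ref{thm:main} do not force the data to be analytic,
even when $Q$ is compact.

\begin{example}
  \label{ex:smooth}
  Let $T^3=\bR^3/\bZ^3$, with its standard generators, and take
  $Q=\bR^3/\bZ^3$ and $s_0=1/2$.
  Choose a smooth periodic function $f=f(x^2)\ge1$ of the second coordinate
  that is constant on some interval, but not constant.
  Put
  \begin{equation*}
    H=\operatorname{diag}(f,1,1),\qquad
    \alpha=\tfrac12\sqrt{f-\tfrac14}\;\bigl(f^{-1}dx^1,dx^2,dx^3\bigr)^T.
  \end{equation*}
  Then $h=f>s_0^2$, and
  \begin{equation*}
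    \tau=(dx^{23},dx^{31},dx^{12})^T,\qquad
    \sigma=(f\,dx^{23},dx^{31},dx^{12})^T.
  \end{equation*}
  Both triples are closed and $[\tau/s_0]$ is integral, so a bundle $E$ with
  the required connection exists, and all the hypotheses of
  \cite[Theorem~3.2]{rs} are met.
  But $h$ is a non-constant function on a connected manifold that is constant
  on an open set, so it is not analytic in any atlas.
  By Theorem~\ref{thm:main}(\ref{it:necessary}), no invariant nearly parallel
  $\G_2$-structure induces these data.
\end{example}

Left-invariant data on a Lie group are analytic, so the correction does not
affect the constructions over $\bR^3$ and $\SU(2)$ in \cite[Section~4]{rs}.
Lemma~\ref{lem:det} also yields \cite[Proposition~4.2]{rs} for analytic data.
Indeed, let $\eta$ be an analytic triple of pointwise independent closed
two-forms, with integral class, on a connected oriented analytic
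three-manifold, and let $0<s_0^2<1$.
For one choice of sign, $\sigma=\tau=\pm s_0\eta$ has positive determinant.
The lemma then provides an analytic coframe $\alpha$, with $H$ the identity
matrix, and Theorem~\ref{thm:main} applies.

\end{document}
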